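\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\def\B{\{-1,1\}}
\def\e{\epsilon}

\title{A short proof of Richard's fixed point theorems for Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a Boolean network with signed interaction graph $G$. Suppose that on each positive (resp. negative) cycle of $G$ one can delete an arc so that its terminal vertex falls in a non-trivial initial strong component all of whose cycles are negative (resp. positive). Richard showed that $f$ then has at most (resp. at least) one fixed point, extending a theorem of Aracena. We give a short proof that uses no outside result. It attaches to each such arc a default value, read from a single state. In the first case, every fixed point takes the default values. In the second, the default values of a minimal set of such arcs meeting all negative cycles extend directly to a fixed point.
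\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Writing the two Boolean values as $-1$ and $1$, a {\em Boolean network} is a map
\[
f:\B^n\to\B^n,\qquad x\mapsto (f_1(x),\dots,f_n(x)),
\]
and the elements of $\B^n$ are its {\em states}. Such maps have served as models of gene regulation since Kauffman \cite{K69} and Thomas \cite{T73}, with fixed points representing the steady states of a cell.

\medskip
The {\bf interaction graph} $G$ of $f$ has vertices $1,\dots,n$. It has an arc $(uv,\e)$, from $u$ to $v$ and of sign $\e\in\B$, if the equality $f_v(x)=\e x_u$ holds at two states that differ only in coordinate $u$. This is the usual definition: raising $x_u$ can raise $f_v$ if $\e=1$, and can lower it if $\e=-1$. Loops are allowed, and so are parallel arcs of opposite signs. A cycle is {\em positive} or {\em negative} according to the product of the signs of its arcs. The basic link between cycles and fixed points is due to Aracena \cite{A08} (see also \cite{ADG04}, and \cite{R19} for a survey).

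\begin{theorem}\label{aracena}
A network without positive cycles has at most one fixed point, and a network without negative cycles has at least one.
\end{theorem}

Richard \cite{R18} showed that cycles of the forbidden sign can be tolerated if they are suitably attached to cycles of the other sign. Given an arc $a$ with terminal vertex $v_a$, let $I_a$ be the strong component of $G\setminus a$ that contains $v_a$, and let $G_a$ be the subgraph of $G\setminus a$ induced by $I_a$. We call $a$ a {\bf gate} if this component is {\em initial} (no arc of $G\setminus a$ enters it from outside) and {\em non-trivial} ($G_a$ has an arc). A single vertex with a loop thus counts as non-trivial, as it does in the examples of \cite{R18}. The main result of that paper is the following pair of statements \cite[Theorems 3 and 5]{R18}.

\begin{theorem}\label{unique}
If each positive cycle of $G$ contains a gate $a$ such that all cycles of $G_a$ are negative, then $f$ has at most one fixed point.
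\end{theorem}

\begin{theorem}\label{exist}
If each negative cycle of $G$ contains a gate $a$ such that all cycles of $G_a$ are positive, then $f$ has at least one fixed point.
\end{theorem}

The purpose of this note is to prove them more simply. The idea is as follows. A gate $a=(uv,\e)$ is not the only arc ending at $v$, so there is a state $y$ with $f_v(y)\neq \e y_u$. We call $c=f_v(y)$ a {\em default} of $a$. Then $f_v$ can leave the value $c$ only with the support of an arc other than $a$ (Lemma~\ref{default}). This one fact gives both theorems.
\begin{enumerate}
\item
{\em If all cycles of $G_a$ are negative, then every fixed point has $x_v=c$, since otherwise the supporting arcs would close up into a positive cycle of $G_a$.}
\item
{\em If all cycles of $G_a$ are positive, then $x_v=c$ propagates along $G_a$ to an assignment of $I_a$ that is stable whatever the other coordinates are.}
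\end{enumerate}

\begin{example}\label{ex}
{\em Let $f_1(x)=\max(-x_1,x_2)$ and $f_2(x)=\min(x_1,x_2)$. The only negative cycle is the loop $a$ at vertex $1$. It is a gate, and $G_a=G\setminus a$ has only positive arcs. Its only default is $1$, which propagates to the fixed point $(1,1)$.}
\end{example}

The only earlier proof we know is the original one, which goes through eight lemmas. Its existence half quotes Theorem~\ref{aracena} and the balance theorem of Cartwright and Harary \cite{CH56}, and is an induction on the number of negative cycles. One shows that the hypothesis survives the freezing of a maximal set $I_a$, freezes this set in two opposite ways, applies the induction hypothesis to both networks, and argues by canalization that one of the two resulting states is fixed by $f$. The observation that $f_v(x)$ is not identically $\e x_u$ appears there as the final contradiction, in both halves. We use it at the start, to select the right value in advance. This removes the canalization lemmas and the two auxiliary networks. It also lets us treat all the necessary gates at once, so the induction, and the check that the hypothesis is inherited, disappear. Two short lemmas remain, and Theorem~\ref{aracena} comes out as a special case.

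\medskip
The other ingredients are known, and we reprove what we need. Lemma~\ref{flip} and its use to find a positive cycle are Aracena's argument, in the form given in \cite[proof of Lemma 1]{R19}. The case $w\neq v$ of Lemma~\ref{default} is in \cite[Lemmas 4 and 7]{R18}; see also \cite[Lemma 2]{BDPR22}. The change of signs in Section~\ref{sec:existence} goes back to Harary \cite{H53} and is standard for networks without negative cycles \cite{MRRS13}. It is followed by the finite case of Tarski's theorem \cite{T55}. Assignments that are stable in the sense of item 2 are known as trap spaces \cite{KBS15}.

\medskip
Section~\ref{sec:preliminaries} contains the two lemmas. Theorems~\ref{unique} and \ref{exist} are proved at the beginning of Sections~\ref{sec:uniqueness} and \ref{sec:existence}. The rest of these two sections is not needed for them, and shows that the other theorems of \cite{R18} follow from the same lemmas. Section~\ref{sec:conclusion} makes two remarks on Example~\ref{ex}.

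%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Walks, paths and cycles are directed, and only walks may repeat vertices. The sign of a walk is the product of the signs of its arcs. {\em Strong} means strongly connected, a {\em component} is the vertex set of a maximal strong subgraph, and a {\em source} is a vertex at which no arc ends. The subgraph of $H$ induced by a vertex set $K$ is written $H[K]$.

\medskip
For an arc $b=(uw,\e)$ and a state $x$, we put $b(x)=\e x_u$. As in \cite{R18}, $G(x)$ is the spanning subgraph of $G$ formed by the arcs $b=(uw,\e)$ with $b(x)=x_w$. We use two familiar facts on signs.
\begin{itemize}
\item[(A)]
{\em Every cycle of $G(x)$ is positive.} Indeed, an arc of $G(x)$ from $u$ to $w$ has sign $x_ux_w$.
\item[(B)]
{\em In a strong signed digraph without negative cycles, any two walks from $r$ to $w$ have the same sign.} Indeed, append to both the same walk from $w$ to $r$. The resulting closed walks split into cycles, so both are positive.
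\end{itemize}

\begin{lemma}\label{flip}
If $f_w(x)\neq f_w(y)$, then some arc $b$ ending at $w$ has $b(x)=f_w(x)$ and $b(y)=f_w(y)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Go from $x$ to $y$ by changing, one at a time, the coordinates in which they differ. At the first step that changes $f_w$, some coordinate $u$ goes from $x_u$ to $y_u$ while $f_w$ goes from $f_w(x)$ to $f_w(y)$. Take $b=(uw,\e)$ with $\e=x_uf_w(x)$.
\end{proof}

A value $c\in\B$ is a {\bf default} of an arc $a$ ending at $v$ if $f_v(y)=c\neq a(y)$ for some state $y$. If $a$ has no default, then $f_v(y)=a(y)$ for all $y$, so $a$ is the only arc ending at $v$. Hence every gate $a$ has a default. We fix one and call it $c_a$.

\begin{lemma}\label{default}
Let $c$ be a default of an arc $a$ ending at $v$. Let $x$ be a state, and let $w$ be a vertex that is not a source of $G$. Then $f_w(x)=b(x)$ for some arc $b\neq a$ ending at $w$, except possibly when $w=v$ and $f_v(x)=c$.
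\end{lemma}

\begin{proof}[{\bf Proof}]
If $w\neq v$, apply Lemma~\ref{flip} with any $y$ such that $f_w(y)\neq f_w(x)$; there is one since $f_w$ is not constant. If $w=v$ and $f_v(x)\neq c$, apply it with a state $y$ such that $f_v(y)=c\neq a(y)$. The arc $b$ obtained has $b(y)=c$, so $b\neq a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness results}\label{sec:uniqueness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[{\bf Proof of Theorem~\ref{unique}}]
Suppose that $x$ and $y$ are distinct fixed points, and let $D=\{w: x_w\neq y_w\}$. By Lemma~\ref{flip}, each $w\in D$ is the end of an arc $b$ with $b(x)=x_w$ and $b(y)=y_w$. This arc starts in $D$, since $b(x)\neq b(y)$. Following such arcs backwards, we find a cycle $C$ within $D$ that lies in both $G(x)$ and $G(y)$. It is positive by (A).

\medskip
Let $a$ be a gate of $C$ such that all cycles of $G_a$ are negative. As $v_a\in D$, we may assume that $x_{v_a}\neq c_a$. By Lemma~\ref{default}, each vertex of $I_a$ is then the end of an arc of $G(x)\setminus a$, and this arc lies in $G_a$ because $I_a$ is initial. Following these arcs backwards, we find a cycle of $G_a$ that is positive by (A), a contradiction.
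\end{proof}

Richard obtains Theorem~\ref{unique} from a finer statement \cite[Theorem 7]{R18}, which also yields his second uniqueness criterion and his bounds on the number of fixed points \cite[Theorem 4 and Corollary 1]{R18}. He calls an arc $a$ of a positive cycle $C$, ending at $v$, {\bf special} if, in $G\setminus a$, the vertex $v$ is neither a source nor on a positive cycle, and each path to $v$ from a source or from a positive cycle meets $C\setminus v$. Lemma~\ref{default} combines with his path argument to give this statement as well.

\begin{theorem}\label{special}
Any two distinct fixed points of $f$ differ at every vertex of some positive cycle that has no special arc.
\end{theorem}

\begin{proof}[{\bf Proof}]
Take $x$, $y$ and $C$ as in the first paragraph of the preceding proof, and suppose that $C$ has a special arc $a$, ending at $v$. Another arc ends at $v$, so $a$ has a default $c$, and we may assume that $x_v\neq c$. By Lemma~\ref{default}, we can walk backwards from $v$ in $G(x)\setminus a$ until we reach a source of $G$ or close a cycle, which is positive by (A). Since $a$ is special, we visit a vertex $w$ of $C\setminus v$ on the way. So $G(x)\setminus a$ has a path from $w$ to $v$, and it also contains the part of $C$ from $v$ to $w$. It therefore has a cycle through $v$. This cycle is positive by (A), so $a$ is not special.
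\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence results}\label{sec:existence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[{\bf Proof of Theorem~\ref{exist}}]
Among the gates $a$ such that all cycles of $G_a$ are positive, choose an inclusion-minimal set $A$ containing an arc of every negative cycle. Then $H=G\setminus A$ has no negative cycle. For $a\in A$, every negative cycle that meets $I_a$ contains $a$, as it would otherwise be a cycle of $G_a$. Hence no other arc of $A$ ends in $I_a$, for it could be dropped from $A$. So the sets $I_a$, $a\in A$, are distinct initial components of $H$, and $H[I_a]=G_a$.

\medskip
We next normalize the signs. In each component $K$ of $H$, choose a vertex $r$ and a value $s_r\in\B$, taking $r=v_a$ and $s_r=c_a$ if $K=I_a$ with $a\in A$. For $w\in K$, let $s_w$ be $s_r$ times the sign of a walk from $r$ to $w$ in $H[K]$. By (B), this is well defined, and each arc of $H[K]$ from $u$ to $w$ has sign $s_us_w$. Replace $f$ by the conjugate map $x\mapsto sf(sx)$, products being coordinatewise. This preserves the number of fixed points. It multiplies the sign of each arc from $u$ to $w$ by $s_us_w$, and its defaults by $s_w$. So we may assume that
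\[
\text{\em all arcs of each $H[K]$ are positive, and $c_a=1$ for all $a\in A$.}
\]

We now write down a fixed point $x$. For $a\in A$ and $w\in I_a$, set $x_w=1$. Each arc $b\neq a$ ending at $w$ is a positive arc of $H[I_a]$, so $b(x)=1$. Since also $c_a=1$, Lemma~\ref{default} gives $f_w(x)=1$, however the remaining coordinates are chosen.

\medskip
Take the other components $K$ of $H$ in topological order. No arc of $A$ ends in $K$, so $f_K=(f_w)_{w\in K}$ depends only on $x_K=(x_w)_{w\in K}$ and on coordinates already chosen. As a map of $x_K$ it is non-decreasing, because $G[K]=H[K]$ has no negative arc. Its iterates from $(1,\dots,1)$ thus decrease to a fixed point, which we take as $x_K$. When all components have been treated, $f(x)=x$.
\end{proof}

We turn to the last theorem of \cite{R18}, its Theorem 6. The network $f$ {\bf canalizes} an arc $a$ ending at $v$ if, for some $c\in\B$, we have $f_v(x)=c$ whenever $a(x)=c$. Thus $a$ is not canalized exactly when both values are defaults of $a$.

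\begin{theorem}\label{strong}
Suppose that $G$ is strong and has exactly one negative cycle, none of whose arcs is canalized by $f$. Then there is a state $x$ such that both $x$ and $-x$ are fixed points.
\end{theorem}

Most of the original proof is spent on the next statement \cite[Lemma 9]{R18}, obtained there by analyzing overlapping detours of the negative cycle. Adding one ear to a maximal subgraph is enough.

\begin{lemma}\label{ear}
If $C$ is the only negative cycle of $G$, then some arc of $C$ lies on no positive cycle.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $S$ be maximal among the strong subgraphs of $G$ that meet $C$ but do not contain it; a vertex of $C$, with no arc, is such a subgraph. Then $S$ has no negative cycle, and some arc $a$ of $C$ starts in $S$ but is not an arc of $S$. Let $F$ be any cycle through $a$. Write $F$ as $Q$ followed by a possibly trivial path $R$, where $Q$ begins with $a$ and stops at the next vertex of $S$. Since $S\cup R$ is strong and avoids $a$, maximality gives $R\subseteq S$. Since $S\cup Q$ is strong and larger than $S$, it contains $C$. The inner vertices of $Q$ are outside $S$, so $C$ consists of $Q$ followed by a path $R'$ of $S$. By (B), $R$ and $R'$ have the same sign. Hence $F$ is negative.
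\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{strong}}]
Let $a=(uv,\e)$ be given by Lemma~\ref{ear}. Every walk from $v$ to $u$ in $G\setminus a$ has sign $-\e$: removing cycles from it, all of them positive, leaves a path that forms a negative cycle with $a$. Since $G$ is strong, each vertex $w$ is reachable from $v$ and reaches $u$ in $G\setminus a$. So all walks from $v$ to $w$ in $G\setminus a$ have the same sign $x_w$, and $G\setminus a\subseteq G(x)=G(-x)$. As $G$ has no source, Lemma~\ref{default} gives $f(x)=x$ when used with the default $x_v$, and $f(-x)=-x$ when used with the default $-x_v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the proof of Theorem~\ref{exist}, one cannot simply impose the defaults of all eligible gates. In Example~\ref{ex}, the arc $b$ from $1$ to $2$ is also a gate, $G_b$ is a positive loop, and the only default of $b$ is $-1$. Yet no fixed point has $x_2=-1$. The minimality of $A$ is what discards this arc.

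\medskip
It is asked in \cite[Section 6]{R18} whether the hypothesis of Theorem~\ref{exist} excludes cyclic attractors of the asynchronous dynamics, in which one coordinate is updated at a time. It does not: in Example~\ref{ex}, the two states with $x_2=-1$ form such an attractor. We refer to Richard and Tonello \cite{RT23} for related examples and for a study of the attractors of networks with a single negative cycle.

\end{document}
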